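\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\CN}{\mathcal C_N^\gamma}
\newcommand{\q}{\mathsf q}
\newcommand{\w}{\mathsf w}
\newcommand{\x}{\mathsf x}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Eigenvalues and eigenmodes of the three-dimensional skin effect]
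{Complex eigenvalues and the localisation length of the non-Hermitian skin
effect with three-dimensional long-range coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gauge capacitance matrix $\CN$ of a chain of $N$ subwavelength
resonators in three dimensions. The skin effect for this dense matrix has so far
been established for pseudo-eigenvectors. We obtain asymptotic formulas for its
true eigenvalues and eigenvectors, for every non-zero gauge potential. If the
resonators are mirror-symmetric (for instance, spherical), or small and of any
shape, the formulas cover all but $o(N)$ eigenpairs. The eigenvalues are
distributed along the symbol curve. The eigenvectors condense at one edge, with a
localisation length asymptotic to $N/\log N$ and a profile that does not depend on
the shape or on the strength of the potential. For arbitrary resonators the same
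formulas hold for a positive proportion of the eigenpairs. In particular, the
conjecture that the spectrum of $\CN$ is real fails for every shape once the chain
is long enough. The proof uses an exact block Toeplitz formulation and the
Wiener--Hopf factorisation of an operator-valued symbol with a logarithmic
singularity.
\end{abstract}

\maketitle

\section{Introduction}

In a chain with non-reciprocal interactions, most eigenmodes may gather at one end
of the structure. This is the non-Hermitian skin effect. It is well understood for
one-dimensional high-contrast resonators with an imaginary gauge potential. There
the subwavelength resonances are governed by a tridiagonal matrix with real
eigenvalues, and the modes decay exponentially at a rate independent of the number
$N$ of resonators \cite{oneD}.

Ammari, Barandun, Cao, Davies, Hiltunen and Liu \cite{source} showed that in three
dimensions this matrix is replaced by a dense one, the \emph{gauge capacitance
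matrix} $\CN$. Their main results \cite[Theorems 6.1 and 6.2]{source} produce
exponentially decaying pseudo-eigenvectors of $\CN$ from banded truncations. Since
$\CN$ is not normal, this does not determine its eigenvalues or eigenvectors. They
observed real eigenvalues numerically and posed the reality of the spectrum as an
open problem. De Bruijn, Davies, Dupuy and Hiltunen \cite{BDDH} then found that the
decay rate for an $m$-banded truncation is $O(\log m/m)$, and constructed
pseudo-eigenvectors of dense Toeplitz matrices with algebraically small residuals.
Finite-size eigenvalue asymptotics for banded matrices are studied in \cite{BH}, and
the off-diagonal decay of the usual capacitance matrix of an infinite chain is
determined in \cite{ABQU,AT}. We are not aware of an earlier asymptotic description
of the eigenpairs of $\CN$ itself.

In this paper we give such a description. Let $f$ be the symbol of the infinite
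chain and let $\gamma>0$. In Theorem \ref{thm:main} we construct eigenvalues
$f(\zeta_k)$ of $\CN$, with eigenvectors $v$, such that
\[
\zeta_k^N=\frac{F(e^{2\pi\ii k/N})+o(1)}{N\log N},\qquad
v_j=\zeta_k^{\,j}+O(1/j),\quad 1\le j\le N,
\]
where $F$ is analytic and independent of $N$. These eigenvalues are not real. The
first $sN/\log N$ resonators carry a fraction $1-e^{-2s}+o(1)$ of $\|v\|_2^2$. For
every shape and every $\gamma\neq0$ we obtain a positive proportion of the
eigenpairs in this way. For mirror-symmetric resonators, which include the spheres
simulated in \cite{source}, and for small resonators of any shape, we obtain all but
$o(N)$ of them. Thus the true eigenmodes do condense, but not at a rate independent
of $N$, and the problem posed in \cite{source} has a negative answer.

Similar behaviour is known in other models. Widom \cite{Widom} showed that a
singularity of a scalar symbol can force Toeplitz eigenvalues to follow the symbol
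curve. Momenta with imaginary part of order $\log N/N$ occur for Fisher--Hartwig
symbols; see \cite{DGK} and the survey \cite{BBGM}. Localisation on the scale
$N/\log N$ occurs for noisy banded Toeplitz matrices \cite{BVZ}. Wang, Jen and You
\cite{WJY} reported a real-to-complex transition and size-dependent localisation in
lattice models with power-law hopping. These results do not apply to $\CN$, which is
not a Toeplitz matrix. We use instead a block Toeplitz system that is exactly
equivalent to the eigenvalue problem. Its reduction to two coupled equations is
classical \cite{GC}, and the deformation of these equations onto a branch cut
follows the treatment of orthogonal polynomials in \cite{MMS}. The main difficulty
is that the Wiener--Hopf factors are operator-valued and not explicit, so that $F$
might vanish identically. We exclude this by continuing $F$ analytically to the
bottom of the band.

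Section \ref{sec:setting} fixes the setting. Section \ref{sec:toeplitz} contains the
block Toeplitz formulation and the geometry of the symbol curve. In Section
\ref{sec:WH} we factorise the symbol and prove that $F\not\equiv0$. The main theorem
is stated and proved in Section \ref{sec:skin}, which is followed by concluding
remarks. Appendix \ref{app} collects the facts we use about Toeplitz operators.

\section{Problem setting}\label{sec:setting}

Write $x=(x_1,x')\in\R^3$ and $l_1=(1,0,0)$, and let $\T$ be the unit circle. Let $D$
be a bounded connected open set of class $C^{1,s}$, $0<s<1$, whose closure lies in
the slab $\{|x_1|<1/2\}$. Put $D_j=D+jl_1$. Given a contrast $\delta>0$ and a gauge
potential $\gamma\ne0$, set
\[
w(x)=\delta e^{\gamma x_1}\Big/\int_De^{\gamma y_1}\dd y .
\]

\begin{definition}
Let $V_j$ be harmonic outside $\overline{D_1}\cup\dots\cup\overline{D_N}$, vanish at
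infinity and equal $\delta_{ij}$ on $D_i$. The gauge capacitance matrix is
\[
(\CN)_{i,j}=-\int_{\partial D_i}w(x-il_1)\,\partial_\nu V_j\dd\sigma,
\qquad 1\le i,j\le N,
\]
where $\partial_\nu$ is the outward normal derivative taken from the exterior.
\end{definition}

This is the matrix of \cite[Section 4]{source}. For fixed $N$ and $\delta\to0$, its
eigenpairs give, to leading order, the squared subwavelength frequencies and the
modes of the Helmholtz problem with the term $\gamma\partial_1u$ inside the
resonators. We are concerned only with the matrix, in which $\delta$ is a scalar
factor. Reflection in $x_1$ changes the sign of $\gamma$ and reverses the chain, so
\emph{we assume throughout that $\gamma>0$}.

For $t\in\T\setminus\{1\}$, let $u_t$ be the bounded function that equals $t^n$ on
$D_n$ for every $n\in\mathbb Z$, is harmonic elsewhere, and tends to zero as
$|x'|\to\infty$. The \emph{symbol} is
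\begin{equation}\label{eq:f}
f(t)=-\int_{\partial D}w\,\partial_\nu u_t\dd\sigma,\qquad f(1)=0 .
\end{equation}
It is the gauge quasiperiodic capacity of \cite{source}, and
$f(\bar t)=\overline{f(t)}$. We shall see that $f$ is continuous on $\T$ and
holomorphic near $\T\setminus\{1\}$.

\begin{definition}
A point $\zeta$ at which $f$ is holomorphic is \emph{simple} if $f'(\zeta)\ne0$ and
$f(t)\neq f(\zeta)$ for all $t\in\T\setminus\{\zeta\}$. Let $\alpha_*$ be the
supremum of all $a\in[0,\pi]$ such that $e^{\ii\alpha}$ is simple for $0<\alpha<a$.
\end{definition}

\section{Toeplitz structure and the symbol curve}\label{sec:toeplitz}

\subsection{An exact block Toeplitz formulation}

Let $\mathcal V\psi(x)=\int_{\partial D}\psi(y)(4\pi|x-y|)^{-1}\dd\sigma(y)$. We give
$X=H^{-1/2}(\partial D)$ the equivalent inner product
$(\psi,\varphi)=\int_{\partial D}(\mathcal V\psi)\bar\varphi$, and write
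$\varphi^*=(\cdot,\varphi)$. The operator with kernel $K$ is the operator on $X$ with
sesquilinear form $\iint K(x,y)\psi(y)\overline{\varphi(x)}$. If $K$ is smooth, this
operator is compact and its norm is at most $C\|K\|_{C^2}$. Let $S_n$ have kernel
$(4\pi|x-y-nl_1|)^{-1}$, so that $S_0=I$.

With $\Capa=\int_{\partial D}\mathcal V^{-1}1$, define real elements $\q,\w,\x$ of $X$ by
\[
\q^*\psi=\Capa^{-1/2}\!\int_{\partial D}\psi,\qquad
\w^*\psi=\Capa^{1/2}\!\int_{\partial D}w\psi,\qquad
\x^*\psi=\Capa^{-1/2}\!\int_{\partial D}x_1\psi .
\]
Then $\|\q\|=1$. Put $Q=\q\q^*$, $Q^\perp=I-Q$ and $\kappa=\Capa/4\pi$. Writing
$\sum_jv_jV_j$ as a single layer potential, with density $\Capa^{1/2}\psi_j$ on
$\partial D_j$, we find
\begin{equation}\label{eq:block}
(\CN v)_i=\w^*\psi_i,\qquad\text{where}\quad
\sum_{j=1}^NS_{j-i}\psi_j=v_i\q,\quad 1\le i\le N .
\end{equation}

Let $S(t)=\sum_{n\in\mathbb Z}S_nt^n$ and $L(t)=-\log(1-t)-\log(1-1/t)$. On $\T$ we
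have $L(t)=\sum_{n\neq0}t^n/|n|$. We work in the slit annulus
\[
\U=\{r<|t|<1/r\}\setminus[0,\infty),
\]
where $r\in(2/3,1)$ is taken as close to $1$ as needed.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(i)] $S=\kappa LQ+B$, where the Fourier coefficients of $B-I$ are compact and
of norm $O(n^{-2})$.
\item[(ii)] There is $c>0$ such that $S(t)\ge cI$ on $\T\setminus\{1\}$.
\item[(iii)] $S$ extends holomorphically to $\C\setminus[0,\infty)$. Let
$\varrho(\tau)$ have kernel $(4\pi)^{-1}e^{\tau(x_1-y_1)}J_0(\tau|x'-y'|)$. Then
$S(t)-L(t)\varrho(\log t)$ is holomorphic near $t=1$. In particular,
$B(t)=B(1)+O(|t-1||L(t)|)$ as $t\to1$ in $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel of $S_n$ is $(4\pi|n|)^{-1}+O(n^{-2})$ in $C^2$, and $\kappa Q$ has
kernel $1/4\pi$.

(ii) For a finitely supported sequence $(\psi_j)$, let
$u=\sum_j\mathcal V\psi_j(\cdot-jl_1)$ and
$U=\sum_j(\chi\mathcal V\psi_j)(\cdot-jl_1)$. Here $\chi$ is a cut-off function
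supported in the slab and equal to $1$ near $\overline D$. Then
\[
\sum_j\|\psi_j\|^2=\int\nabla u\cdot\nabla\bar U
\le C\|\nabla u\|_{L^2}\Big(\sum_j\|\psi_j\|^2\Big)^{1/2}.
\]
Since $\|\nabla u\|_{L^2}^2=\sum_{i,j}(S_{j-i}\psi_j,\psi_i)$, the claim follows from
Plancherel's theorem.

(iii) The identity $(a^2+\rho^2)^{-1/2}=\int_0^\infty e^{-a\tau}J_0(\rho\tau)\dd\tau$,
$a>0$, gives $S_{\pm n}=\int_0^\infty e^{-n\tau}\varrho(\pm\tau)\dd\tau$ for $n\geq1$.
As $D$ has width less than $1$, we have $\|\varrho(\pm\tau)\|\le Ce^{\vartheta\tau}$
with $\vartheta<1$. Hence
\begin{equation}\label{eq:laplace}
S(t)=I+\int_0^\infty\Big(\frac{t\,\varrho(\tau)}{e^\tau-t}
+\frac{\varrho(-\tau)}{te^\tau-1}\Big)\dd\tau ,
\end{equation}
which is holomorphic off $[0,\infty)$. The function $\varrho$ is entire. Replacing
$\varrho(\pm\tau)$ by $\varrho(\log t)$ for $0<\tau<1$ therefore changes the integral
by a function holomorphic near $t=1$. The resulting scalar integral over $(0,1)$ is
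$L(t)$ plus another such function. Finally, $\varrho(0)=\kappa Q$.
\end{proof}

\subsection{The symbol near the bottom of the band}

By Lemma \ref{lem:S}, the compression of $B(1)$ to $\q^\perp$ is bounded below by $c$.
Taking Schur complements in $X=\C\q\oplus\q^\perp$ gives, as $t\to1$ in $\U$ and
uniformly for bounded $\mu\in\C$,
\begin{equation}\label{eq:schur}
\big(S(t)-\mu\q\w^*\big)^{-1}=
\begin{pmatrix}(1+o(1))/(\kappa L)&O(1/L)\\ O(1/L)&O(1)\end{pmatrix}.
\end{equation}
In particular, $S^{-1}$ is bounded in $\U$ when $r$ is close to $1$. Put
\[
\phi=S^{-1}\q,\qquad \phi^\dagger=\w^*S^{-1}.
\]
On $\T\setminus\{1\}$ we have
$u_t=\Capa^{1/2}\sum_nt^n\mathcal V[\phi(t)](\cdot-nl_1)$. By Poisson summation, this
function and its derivative along $\T$ decay exponentially in $|x'|$. Thus
$f=\w^*\phi=\phi^\dagger\q$, which extends $f$ holomorphically to $\U$.

There are unique real $\phi_0\in X$ and $a_0\in\R$ with $\q^*\phi_0=1$ and
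$B(1)\phi_0=a_0\q$. Let $w_0=\w^*\phi_0$. Since
$S\phi_0=(\kappa L+a_0)\q+O(|t-1||L|)$, we have, as $t\to1$ in $\U$,
\begin{equation}\label{eq:phi}
\phi(t)=\frac{\phi_0}{\kappa L+a_0}+O(|t-1|),\qquad
f(t)=\frac{w_0}{\kappa L+a_0}+O(|t-1|).
\end{equation}
The maximum principle gives $|u_t|\le1$, so $\Re\phi(t)\ge0$ on $\partial D$ for
$t\in\T\setminus\{1\}$. By \eqref{eq:phi}, also $\phi_0\ge0$. Since
$\q^*\phi(t)=(S(t)^{-1}\q,\q)>0$, it follows that
\begin{equation}\label{eq:pos}
w_0>0,\qquad \Re f(t)>0\quad\text{for }t\in\T\setminus\{1\}.
\end{equation}
This argument uses only the positivity of the weight $w$. The next one uses its
monotonicity.

\begin{lemma}\label{lem:drift}
The limit of $\alpha^{-1}\Im f(e^{\ii\alpha})$ as $\alpha\to0^+$ exists and is at most
$-\gamma\delta$.
\end{lemma}

\begin{proof}
We have $\varrho(\ii\alpha)=\kappa Q+\ii\alpha\kappa(\x\q^*-\q\x^*)+O(\alpha^2)$ and
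$\phi=O(1/L)$. Applying $Q^\perp$ to $S\phi=\q$ and using Lemma \ref{lem:S}(iii) gives
\[
Q^\perp B(1)\phi+\ii\alpha\,(\kappa L\,\q^*\phi)\,Q^\perp\x=o(\alpha).
\]
The factor $\kappa L\,\q^*\phi$ is real and tends to $1$, and $\Im\phi\in\q^\perp$.
Hence $\Im\phi=-\alpha\phi_1+o(\alpha)$, where $\phi_1\in\q^\perp$ solves
$Q^\perp B(1)\phi_1=Q^\perp\x$.

As $\phi_1$ has total charge zero, $B(1)\phi_1=\sum_nS_n\phi_1$. So the periodic
function $U=\Capa^{1/2}\sum_n\mathcal V\phi_1(\cdot-nl_1)$ equals $x_1+c_0$ on
$\partial D$, and hence in $D$, for some constant $c_0$. It is bounded, and
$\nabla U=O(|x'|^{-2})$. Let $H$ be the increasing exponential function with
$H(x_1+c_0)=w(x)$. Testing the equation for $U$ with $H(U)$ over one period yields
\[
\w^*\phi_1=\int_{\{|x_1|<1/2\}}H'(U)|\nabla U|^2\dd x
\ge\int_D\gamma w\dd x=\gamma\delta .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sector}
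For all small $\eps>0$ and all $\varphi\in[\pi/4,\pi/2]$, the point
$\zeta=\exp(\eps e^{\ii\varphi})$ is simple. In particular, $\alpha_*>0$. Moreover,
$\Im f(e^{\ii\alpha})<0$ for $0<\alpha<\alpha_*$.
\end{prop}

\begin{proof}
For $0<\varphi<\pi$ we have
\begin{equation}\label{eq:Lzeta}
L(\zeta)=2\log(1/\eps)+\ii(\pi-2\varphi)+O(\eps^2).
\end{equation}
Regard $1/f$ as a function of $z=\log\eps+\ii\varphi$. By \eqref{eq:phi}, it equals
$-2\kappa z/w_0+\mathrm{const}+o(1)$ as $\eps\to0$. By Cauchy's estimates, its
derivative tends to $-2\kappa/w_0$ uniformly for $\pi/4\le\varphi\le\pi/2$. So, for
small $\eps$, it is injective on this half-strip and its imaginary part decreases
with $\varphi$. Lemma \ref{lem:drift} then gives $\Im f(\zeta)<0$.

Suppose that $f(t)=f(\zeta)$ with $t\in\T$. As $f(\zeta)$ is small, \eqref{eq:pos}
shows that $t$ is close to $1$. The sign of $\Im f$ shows that $\Im t>0$, and
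injectivity gives $t=\zeta$.

Finally, $f(e^{\ii\alpha})\neq f(e^{-\ii\alpha})$ for $0<\alpha<\alpha_*$, so $\Im f$
does not vanish there.
\end{proof}

The simple points of $\U$ form an open set, because $(f(t)-f(\zeta))/(t-\zeta)$ is
continuous on $\T\times\U$. Let $\mathcal O$ be the component containing the arc
$\{e^{\ii\alpha}:0<\alpha<\alpha_*\}$. It also contains the points of Proposition
\ref{prop:sector}.

\subsection{Resonators with a simple symbol curve}

\begin{prop}\label{prop:simple}
We have $\alpha_*=\pi$ in each of the following cases:
\begin{enumerate}
\item[(a)] $D$ is invariant under $x_1\mapsto-x_1$;
\item[(b)] $D=\eps D^0$, where $D^0$ is any bounded connected open set of class
$C^{1,s}$ and $\eps<\eps_0(D^0,\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to show that $\Im f(e^{\ii\alpha})<0$ and
$\partial_\alpha\Re f(e^{\ii\alpha})>0$ for $0<\alpha<\pi$.

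(a) Let $u=u_{e^{\ii\alpha}}$ and $c=\cos(\alpha/2)\in(0,1)$. By symmetry,
$u(-x_1,x')=\overline{u(x)}$. Hence $u$ is real on $\{x_1=0\}$ and
$e^{-\ii\alpha/2}u$ is real on $\{x_1=1/2\}$. Consider $a=\Re u$ on
$\{|x_1|\le1/2\}$ and $p=c^{-1}\Re(e^{-\ii\alpha/2}u)$ on $\{0\le x_1\le1\}$. Both are
harmonic outside the resonators, equal $1$ on them and vanish at infinity. Moreover,
\begin{equation}\label{eq:alt}
a(\pm\tfrac12,x')=c^2p(\tfrac12,x'),\qquad p(0,x')=p(1,x')=a(0,x').
\end{equation}
The maximum principle gives $\inf a\ge\min(0,c^2\inf p)$ and
$\inf p\ge\min(0,\inf a)$. As $c<1$, both functions are non-negative, and then $p>0$
on $\{x_1=1/2\}$.

On that plane, $\Im u=\frac12p\sin\alpha>0$. Also, $\Im u$ vanishes on $D$ and on
$\{x_1=0\}$. Thus $\partial_\nu\Im u\geq0$ on $\partial D\cap\{x_1>0\}$. By Hopf's
lemma, the inequality is strict at a rightmost point of $\overline D$. Since $\Im u$
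is odd in $x_1$,
\[
\Im f=-\int_{\partial D\cap\{x_1>0\}}\big(w(x_1,x')-w(-x_1,x')\big)
\partial_\nu\Im u\dd\sigma<0 .
\]

The functions $-\partial_\alpha a$ and $-\partial_\alpha p$ vanish on the resonators.
They satisfy \eqref{eq:alt} with the positive term $\frac12p\sin\alpha$ added to the
right-hand side of the first identity. The same argument shows that
$-\partial_\alpha a\ge0$, with strict inequality on $\{x_1=1/2\}$. Hopf's lemma and
\eqref{eq:f} give $\partial_\alpha\Re f>0$.

(b) After rescaling we use the objects $X,\q,\x,\kappa$ of $D^0$. A translation, which
does not change $f$, makes $\x\perp\q$. Up to a positive factor,
$\w=\q+\gamma\eps\x+O(\eps^2)$. Taylor expansion of the kernels gives
\[
S=I+\eps\kappa LQ+E,\qquad
E=2\ii\kappa\eps^2\,\mathrm{Cl}(\alpha)(\x\q^*-\q\x^*)
+\eps^3\sum_{n\ne0}E_ne^{\ii n\alpha}.
\]
Here the $E_n$ are real and $O(|n|^{-3})$, and
$\mathrm{Cl}(\alpha)=\sum_{n\ge1}n^{-2}\sin n\alpha=\frac12\int_0^\alpha L$. This
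function is concave on $[0,\pi]$ and vanishes at both ends, so it is at least a
positive multiple of $\sin\alpha$.

Write $\phi=(\q+\varphi)/\rho$ with $\varphi\perp\q$ and $\rho>0$. Then
\[
\varphi=-(I+Q^\perp EQ^\perp)^{-1}Q^\perp E\q,\qquad
\rho=1+\eps\kappa L+\q^*E(\q+\varphi).
\]
Using $|\sin n\alpha|\le|n|\sin\alpha$, we get
$\Im\varphi=-2\kappa\eps^2\,\mathrm{Cl}(\alpha)(\x+O(\eps))$. Therefore
\[
\rho\Im f=-2\kappa\eps^3\,\mathrm{Cl}(\alpha)\big(\gamma\|\x\|^2+O(\eps)\big)<0 .
\]

Next, $\partial_\alpha E=O(\eps^2(1+|L|))$. By the rescaled form of
\eqref{eq:laplace}, $\partial_\alpha^2E=O(\eps^2)$ near $\alpha=\pi$. The functions
$\rho$ and $\Re\varphi$ are even about $\pi$. Consequently
\[
\partial_\alpha\log\Re f=\frac{\eps\kappa\cot(\alpha/2)}{\rho}
+O\big(\eps^2(\pi-\alpha)(1+|L|)\big).
\]
This is positive for small $\eps$, because $\rho\le C(1+|L|)$ and
$(\pi-\alpha)(1+|L|)^2\le C\cot(\alpha/2)$.
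\end{proof}

\section{Wiener--Hopf factorisation}\label{sec:WH}

For $\zeta\in\mathcal O$, let $\lambda=f(\zeta)\neq0$ and
\begin{equation}\label{eq:Sigma}
\Sigma(t)=S(t)-\lambda^{-1}\q\w^*,\qquad\text{so that}\qquad
\Sigma(t)^{-1}=S(t)^{-1}+\frac{\phi(t)\phi^\dagger(t)}{\lambda-f(t)} .
\end{equation}
In particular, $\Sigma(\zeta)\phi(\zeta)=0$ and $\phi^\dagger(\zeta)\Sigma(\zeta)=0$.
The Wiener algebras $W^\beta$ and $W=W^0$, the projections $P_\pm$ and the Toeplitz
operators $T(\cdot)$ are defined in Appendix \ref{app}.

\subsection{Construction of the factors}\label{sec:factors}

We first remove the singularity of $\Sigma$ at $t=1$. Let
\[
\sigma_\pm(t)=\big(2-\log(1-t^{\pm1})\big)^{1/2},\qquad
\Lambda_\pm=Q^\perp+\sigma_\pm Q .
\]
The derivative of $1/\sigma_+$ lies in the Hardy space $H^1$, so
$\Lambda_\pm^{-1}\in W_\pm$ by Hardy's inequality. For $t=e^{\ii\theta}$,
$0<\theta<2\pi$, we have $\sigma_+^2-\sigma_-^2=\ii(\pi-\theta)$, and hence
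\[
\frac{L}{\sigma_+\sigma_-}=2-\frac{4}{\sigma_+\sigma_-}
-\frac{(\pi-\theta)^2}{\sigma_+\sigma_-(\sigma_++\sigma_-)^2}.
\]
The last term is continuous on $\T$, and its derivative is
$O(|t-1|^{-1}|L|^{-3})$ near $t=1$. An absolutely continuous periodic function with
derivative in $L\log L$ has an absolutely convergent Fourier series \cite{Zyg}. It
follows that $\Lambda_-^{-1}\Sigma\Lambda_+^{-1}$ and
$\Lambda_+^{-1}\Sigma\Lambda_-^{-1}$ belong to $W$. At $t=1$ both equal the invertible
operator
\begin{equation}\label{eq:at1}
2\kappa Q+Q^\perp B(1)Q^\perp .
\end{equation}

Next we remove the zero at $t=\zeta$, using the rank-one projections
\[
\Pi=\lambda^{-1}\Lambda_+(\zeta)\phi(\zeta)\w^*\Lambda_+(\zeta)^{-1},\qquad
\wt\Pi=\lambda^{-1}\Lambda_+(\zeta)^{-1}\q\,\phi^\dagger(\zeta)\Lambda_+(\zeta).
\]
Set $R(t)=I-(t/\zeta)\Pi$, $\wt R(t)=I-(t/\zeta)\wt\Pi$ and
\[
A=\Lambda_-^{-1}\Sigma\Lambda_+^{-1}R^{-1},\qquad
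\wt A=\wt R^{-1}\Lambda_+^{-1}\Sigma\Lambda_-^{-1}.
\]
We have $R^{-1}=I+t(\zeta-t)^{-1}\Pi$, and similarly for $\wt R$. By
\eqref{eq:Sigma}, the functions $A^{\pm1}$ and $\wt A^{\pm1}$ have removable
singularities at $t=\zeta$. Thus $A$ and $\wt A$ are elements of $W$ that depend
holomorphically on $\zeta\in\mathcal O$. They are invertible at each point of $\T$,
and differ from $I$ by compact-valued functions.

Let $\mathcal O_0$ be the open set of $\zeta\in\mathcal O$ for which both $T(A)$ and
$T(\wt A(1/\cdot))$ are invertible. For such $\zeta$, Lemma \ref{lem:fact} gives
canonical factorisations $A=A_-A_+$ and $\wt A=\wt A_+\wt A_-$ in $W$, locally
holomorphic in $\zeta$. Hence
\begin{equation}\label{eq:fact}
\Sigma=\Sigma_-\Sigma_+=\wt\Sigma_+\wt\Sigma_-,\qquad
\begin{aligned}
\Sigma_-&=\Lambda_-A_-,&\Sigma_+&=A_+R\Lambda_+,\\
\wt\Sigma_+&=\Lambda_+\wt R\wt A_+,&\wt\Sigma_-&=\wt A_-\Lambda_- .
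\end{aligned}
\end{equation}
The identities $A_-=AA_+^{-1}$, $A_+=A_-^{-1}A$ and their analogues for $\wt A$
continue all four factors holomorphically to $\U$. The factors $\Sigma_-$ and
$\wt\Sigma_-$ are invertible at $t=\zeta$.

Define the non-zero vector $\xi$ and the non-zero functional $\eta$ by
\begin{equation}\label{eq:xieta}
\xi=A_-(1)^{-1}\q=\lim_{t\to1}\sigma_-\Sigma_-^{-1}\q,\qquad
\eta=\q^*\wt A_-(1)^{-1}=\lim_{t\to1}\sigma_-\q^*\wt\Sigma_-^{-1},
\end{equation}
with limits taken along $\T$. Finally, let
\begin{equation}\label{eq:F}
c_1=\phi^\dagger(\zeta)\Sigma_-(\zeta)\xi,\qquad
c_2=\eta\,\wt\Sigma_-(\zeta)\phi(\zeta),\qquad
F(\zeta)=-\frac{\kappa\,c_1c_2}{(1-\zeta)^2f'(\zeta)} .
\end{equation}
The factorisations are unique up to constant operators, and these cancel in $c_1$ and
$c_2$. So $F$ is a well-defined holomorphic function on $\mathcal O_0$.

\subsection{Non-vanishing of the coupling coefficient}

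The following symbol describes the limit $\lambda\to0$:
\[
M=Q^\perp B+\q\w^*\in W^{3/4}.
\]

\begin{lemma}\label{lem:M}
There are canonical factorisations $M=M_-M_+=\wt M_+\wt M_-$ in $W^{3/4}$ with
$M_-(1)=\wt M_+(1)=I$.
\end{lemma}

\begin{proof}
The kernel of $Q^\perp B(t)$ is spanned by $\phi(t)$ for $t\ne1$, and by $\phi_0$ for
$t=1$. By \eqref{eq:pos}, $M(t)$ is injective on $\T$. It is invertible, since
$M(t)-I$ is compact. This remains true as $\w$ is deformed linearly to $\q$, because
the weight stays positive. For $\w=\q$, the operator $T(M)$ is block triangular with
positive definite diagonal blocks. So $T(M)$ is Fredholm of index zero, and likewise
$T(M(1/\cdot))$. By Lemma \ref{lem:fact}, it remains to prove that they are injective.

An element of either kernel may be taken real. It is a square-summable sequence of
densities $\psi_j$ on a half-infinite chain. It satisfies $\w^*\psi_j=0$, and its
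potential $u$ is constant on each resonator of that chain. The sequence $\|S_n\|$ is
square-summable, so these constants tend to zero. The Cauchy--Schwarz inequality and
approximation by finite sequences show that $u\to0$ at infinity outside any fixed
neighbourhood of the resonators. By the maximum principle, the same holds inside that
neighbourhood.

If $u\not\equiv0$, then after a change of sign $u$ attains a positive maximum on some
resonator. There $\psi_j=-\partial_\nu u\ge0$, and $\psi_j\ne0$ by Hopf's lemma. This
contradicts $\w^*\psi_j=0$.
\end{proof}

\begin{prop}\label{prop:nonzero}
The set $\mathcal O\setminus\mathcal O_0$ is discrete in $\mathcal O$, and the zeros of
$F$ in $\mathcal O_0$ are isolated.
\end{prop}

\begin{proof}
Take $\zeta=\exp(\eps e^{\ii\pi/4})$ with $\eps$ small. Then $\zeta\in\mathcal O$ and
$|\zeta|>1$. We show that $\zeta\in\mathcal O_0$ and $F(\zeta)\neq0$. The first
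assertion then follows from the analytic Fredholm theorem. The second follows because
$\mathcal O_0$ is then connected.

All constants below are independent of $\eps$. By \eqref{eq:phi} and \eqref{eq:Lzeta},
\begin{equation}\label{eq:m}
m:=\frac{w_0/\lambda-a_0}{\kappa}=2\log\frac1\eps+\frac{\ii\pi}2+o(1),\qquad
|\lambda|\asymp\frac1{\log(1/\eps)} .
\end{equation}

\emph{Step 1: reduction to a scalar symbol.}
With $J=Q^\perp-\lambda Q$, we have $J\Sigma=M-\lambda Q(\kappa L+B)$. Since
$M(1)\phi_0=w_0\q$, the operator $P_0=w_0QM(1)^{-1}$ is a projection onto $\C\q$.
Moreover,
\[
QB(1)M(1)^{-1}=\frac{a_0}{w_0}P_0+Z,\qquad\text{with }Z=QZ\text{ and }Z\q=0 .
\]
Let $U=I+\lambda Z$, so that $U\q=\q$ and $U^{-1}=I-\lambda Z$. Comparing $M_\pm$ and
$B$ with their values at $t=1$, we obtain
\begin{equation}\label{eq:reduced}
UM_-^{-1}J\Sigma M_+^{-1}=I-P_0+dP_0-\lambda(LE_1+E_2),\qquad
d=\frac{\lambda\kappa}{w_0}(m-L).
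\end{equation}
Here $E_1$ and $E_2$ are bounded in the H\"older space $C^{3/4}(\T)$ and vanish at
$t=1$. Since $L$ is real on $\T$, \eqref{eq:m} gives $|d|^{\pm1}\le C(1+|L|)$ there.

\emph{Step 2: the scalar factors.}
In the variable $y=|\tan(\theta/2)|$, where $t=e^{\ii\theta}$, we have
$L=\log((1+y^{-2})/4)$. Choose a continuous branch of $\log d$. For $|t|<1$ and
$p=(1-t)/(1+t)$, put
\[
G(t)=\frac1\pi\int_0^\infty\frac{p\,\log d}{y^2+p^2}\dd y,\qquad\text{so that}\qquad
\frac{\mathrm dG}{\mathrm dp}=\frac2\pi\int_0^\infty
\frac{\mathrm dy}{(m-L)(1+y^2)(y^2+p^2)} .
\]
For $|\arg y|\le\pi/8$ we have $|\Im L|\le\pi/4$, so $|m-L|$ is bounded below. We may
therefore rotate the last path of integration by $\pm\pi/8$, away from the poles
$\pm\ii p$. This gives $|\mathrm dG/\mathrm dp|\le C|p|^{-1}(1+|p|)^{-1}$, that is,
\begin{equation}\label{eq:Gprime}
|G'(t)|\le C/|1-t|,\qquad |t|\le1,\ t\neq1 .
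\end{equation}
By Plemelj's formula, $G(t)+G(1/t)=\log d(t)$ on $\T$. Hence $d=d_-d_+$, where
$d_\pm(t)=\exp G(t^{\pm1})$. Integrating \eqref{eq:Gprime} along circles centred at $1$
shows that $G(t)=\frac12\log d(t^\circ)+O(1)$ whenever $t^\circ\in\T$ and
$|1-t^\circ|=|1-t|$. In particular, $d_\pm$ and $1/d_\pm$ grow at most logarithmically,
and
\begin{equation}\label{eq:dpm}
|d_\pm|^{-1}\le C(1+|L|)^{1/2}\ \text{ on }\T,\qquad
|d_-(\zeta)|\asymp|\lambda|^{1/2}.
\end{equation}

\emph{Step 3: the full factors.}
Let $\Delta_\pm=I-P_0+d_\pm P_0$. The right-hand side of \eqref{eq:reduced} is
$\Delta_-(I-H)\Delta_+$, where $H=\lambda\Delta_-^{-1}(LE_1+E_2)\Delta_+^{-1}$. By
\eqref{eq:Gprime} and \eqref{eq:dpm}, $H/\lambda$ is a finite sum of products $aE$ of the
following kind. The function $E$ is bounded in $C^{3/4}$ and vanishes at $t=1$, and the
scalar $a$ satisfies $|a|+|\theta\,\partial_\theta a|\le C|\theta|^{-1/4}$ for
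$0<|\theta|\le\pi$. Such products are bounded in $C^{1/2}$. Thus
$\|H\|_{C^{1/2}}\le C|\lambda|$, and $I-H=Y_-Y_+$ with factors close to $I$ in $C^{1/2}$
(see Appendix \ref{app}). In particular, $Y_-(\zeta)=Y_-(1)+O(\eps^{1/2})$. The same
construction applies to $\wt M_\pm$, with the factors in the opposite order. We obtain
\begin{equation}\label{eq:explicit}
\Sigma=(J^{-1}M_-U^{-1}\Delta_-Y_-)(Y_+\Delta_+M_+)
=(J^{-1}\wt M_+U^{-1}\Delta_+\wt Y_+)(\wt Y_-\Delta_-\wt M_-).
\end{equation}
Each bracket and its inverse is holomorphic on the appropriate side of $\T$ and grows
at most logarithmically. As $|\zeta|>1$, the functions $R$ and $\wt R$ are invertible in
the closed disc. Remark \ref{rem:unique} now shows that $\zeta\in\mathcal O_0$, and that
we may take the four brackets as the factors in \eqref{eq:fact}.

\emph{Step 4: the coefficients.}
Use $J\q=-\lambda\q$, $\Delta_-\q=d_-\q$ and $P_0\Delta_-=d_-P_0$, together with the
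H\"older continuity of $M_-$ and $\wt M_-$ at $t=1$. Then \eqref{eq:xieta} and
\eqref{eq:explicit} show that $\xi$ is a non-zero multiple of $Y_-(1)^{-1}\q$, and that
$\eta$ is a non-zero multiple of $\q^*P_0\wt Y_-(1)^{-1}$.

The functional $\phi^\dagger(\zeta)J^{-1}=\phi^\dagger(\zeta)Q^\perp-\q^*$ is uniformly
bounded and takes the value $-1$ at $\q$. By \eqref{eq:phi},
$\wt M_-(\zeta)\phi(\zeta)=\lambda\q+O(\eps^{3/4})$. Hence $c_1$ and $c_2$ are non-zero
multiples of
\[
-d_-(\zeta)+O(\eps^{1/2})\qquad\text{and}\qquad\lambda d_-(\zeta)+O(\eps^{1/2}),
\]
respectively. By \eqref{eq:m} and \eqref{eq:dpm}, neither vanishes for small $\eps$.
\end{proof}

\subsection{The jump across the cut}\label{sec:jump}

Fix $\zeta_0\in\mathcal O_0\cap\T$. Move $r$ closer to $1$, and choose a small closed disc
$\mathcal B\subset\U\cap\mathcal O_0$ centred at $\zeta_0$. By compactness, we can do so
in such a way that, for $\zeta\in\mathcal B$, the only solution of $f(t)=f(\zeta)$ in
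the closure of $\U$ is $t=\zeta$. Here the closure includes both banks of the slit.
Define
\[
b=\Sigma_-^{-1}\wt\Sigma_+=\Sigma_+\wt\Sigma_-^{-1}=\Sigma_+\Sigma^{-1}\wt\Sigma_+,
\qquad b^{-1}=\wt\Sigma_-\Sigma^{-1}\Sigma_- .
\]
The function $b$ is holomorphic in $\U$, and $b^{-1}$ is holomorphic in
$\U\setminus\{\zeta\}$. For $t>0$ we write $[b](t)=b(t+\ii0)-b(t-\ii0)$.

\begin{lemma}\label{lem:jump}
The following hold uniformly in $\zeta\in\mathcal B$. The functions $b^{\pm1}$,
$\Sigma_+^{-1}$ and $\wt\Sigma_-^{-1}$ are bounded near $t=1$ in $\U$. As $u\to0^+$,
\[
[b](1-u)=\frac{2\pi\ii\kappa}{\log(1/u)}\big(\xi\eta+o(1)\big),\qquad
[b^{-1}](1+u)=O\Big(\frac1{\log(1/u)}\Big).
\]
\end{lemma}

\begin{proof}
As $t\to1$ in $\U$, we have $\sigma_\pm^2\sim L/2\sim\log(1/|t-1|)$. By
\eqref{eq:schur}, any product of $\Sigma^{-1}$ with at most one factor $\Lambda_\pm$ on
each side is bounded. The bounds on $b^{\pm1}$, $\Sigma_+^{-1}=\Sigma^{-1}\Sigma_-$ and
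$\wt\Sigma_-^{-1}=\Sigma^{-1}\wt\Sigma_+$ follow from this and \eqref{eq:fact}.

At $t=1-u$, Lemma \ref{lem:S}(iii) gives $[\Sigma]=-2\pi\ii(\kappa Q+O(u))$. Also,
$[\Sigma^{-1}]=-\Sigma(t+\ii0)^{-1}[\Sigma]\Sigma(t-\ii0)^{-1}$. Using \eqref{eq:schur}
again, we find
\[
\Lambda_+[\Sigma^{-1}]\Lambda_+=\frac{2\pi\ii}{4\kappa\log(1/u)}\big(Q+o(1)\big).
\]
To obtain $[b]$ we multiply by $A_+R$ on the left and by $\wt R\wt A_+$ on the right.
These functions are continuous in the closed disc. By \eqref{eq:at1},
$(A_+R)(1)\q=2\kappa\xi$ and $\q^*(\wt R\wt A_+)(1)=2\kappa\eta$. This proves the first
formula. The second is obtained in the same way, with $\Lambda_-$ in place of
$\Lambda_+$.
\end{proof}

\section{Non-Hermitian skin effect}\label{sec:skin}

\subsection{Asymptotics of the eigenvalues and eigenvectors}

Let $\mathcal Z$ be the set of $\alpha\in(0,\alpha_*)$ for which
$e^{\ii\alpha}\notin\mathcal O_0$ or $F(e^{\ii\alpha})=0$. It is relatively closed and,
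by Proposition \ref{prop:nonzero}, at most countable.

\begin{thm}\label{thm:main}
Let $D$ be as in Section \ref{sec:setting} and let $\gamma>0$. Let
$\mathcal I\subset(0,\alpha_*)\setminus\mathcal Z$ be a compact interval, and fix a
continuous branch of $\log F(e^{\ii\alpha})$ on $\mathcal I$. For all large $N$ and
every integer $k$ with $\alpha_k=2\pi k/N\in\mathcal I$, there is a point
\begin{equation}\label{eq:zeta}
\zeta_k=\exp\Big(\ii\alpha_k-
\frac{\log N+\log\log N-\log F(e^{\ii\alpha_k})+o(1)}{N}\Big)
\end{equation}
such that $f(\zeta_k)$ is an eigenvalue of $\CN$, with an eigenvector $v$ satisfying
\begin{equation}\label{eq:vec}
|v_j-\zeta_k^{\,j}|\le C/j,\qquad 1\le j\le N .
\end{equation}
The term $o(1)$ is uniform in $k$, and $C$ is independent of $j$, $k$ and $N$. These
eigenvalues are distinct and have negative imaginary parts. Their complex conjugates are
also eigenvalues, with the conjugate eigenvectors.
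\end{thm}

\begin{proof}
Cover the arc $\{e^{\ii\alpha}:\alpha\in\mathcal I\}$ by finitely many discs. Choose them
so that each concentric disc $\mathcal B$ of twice the radius is as in Subsection
\ref{sec:jump} and contains no zero of $F$. We work in one such $\mathcal B$. All
estimates are uniform in $\zeta\in\mathcal B$.

\emph{Step 1: two coupled equations.}
Deform the positively oriented circle $\T$ inwards within $\U$, keeping the point $1$
fixed. This gives a contour $\Gamma_-$ consisting of the circle $|z|=r$ and the two
banks of $[r,1]$. The outward deformation $\Gamma_+$ consists of the circle $|z|=1/r$
and the two banks of $[1,1/r]$. Define
\[
K_-h(t)=\frac1{2\pi\ii}\int_{\Gamma_-}\frac{z^Nb(z)h(z)}{z-t}\dd z,\qquad
K_+g(t)=-\frac1{2\pi\ii}\int_{\Gamma_+}\frac{z^{-N}b(z)^{-1}g(z)}{z-t}\dd z .
\]
We apply these operators to $X$-valued functions that take the same values on both
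banks. Only the jumps of $b^{\pm1}$ then contribute on the slits. We solve
\begin{equation}\label{eq:system}
g=K_-h,\qquad h=h_0+K_+g,\qquad
h_0(t)=\frac{\wt\Sigma_-(\zeta)\phi(\zeta)}{t-\zeta}.
\end{equation}

Put
\[
\omega(t)=1+(N|t-1|)^{-1/2},\qquad
\omega_0(t)=\min\big\{(N|t-1|)^{-1/2},(N|t-1|)^{-1}\big\}.
\]
Suppose that $\|h\|\le\omega$ on $\Gamma_-$. For $1\le|t|\le1/r$, Lemma \ref{lem:jump}
gives
\[
\|K_-h(t)\|\le Cr^N+C\int_0^{1/2}
\frac{e^{-Nu}\big(1+(Nu)^{-1/2}\big)}{\log(1/u)\,(u+|t-1|)}\dd u
\le\frac{C\omega_0(t)}{\log N}.
\]
Here we used $e^{-Nu/2}/\log(1/u)\le C/\log N$. The same bound holds for $K_+g$ on
$r\le|t|\le1$ if $\|g\|\le\omega$ on $\Gamma_+$. So $K_\pm$ have norm $O(1/\log N)$ for
the supremum norms with weight $\omega$. For large $N$, the Neumann series solves
\eqref{eq:system}, holomorphically in $\zeta$, and
\begin{equation}\label{eq:gh}
\|g(t)\|\le\frac{C\omega_0(t)}{\log N}\quad(1\le|t|\le1/r),\qquad
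\|h(t)-h_0(t)\|\le\frac{C\omega_0(t)}{\log^2N}\quad(r\le|t|\le1).
\end{equation}
The integral formulas extend $g$ and $h-h_0$ holomorphically to $\U$.

On $\Gamma_-$, the slit contributes minus the integral of the jump over $[r,1]$. We have
$\int_0^{1-r}(1-u)^N\dd u/\log(1/u)\sim1/(N\log N)$. Lemma \ref{lem:jump} and
\eqref{eq:gh} therefore give
\begin{equation}\label{eq:gzeta}
g(\zeta)=-\frac{\kappa\,c_2\,\xi+o(1)}{(1-\zeta)^2N\log N}.
\end{equation}

\emph{Step 2: the quantisation condition.}
Consider the equation
\begin{equation}\label{eq:quant}
\zeta^N=\frac{\phi^\dagger(\zeta)\Sigma_-(\zeta)g(\zeta)}{f'(\zeta)}
=:\frac{F_N(\zeta)}{N\log N}.
\end{equation}
The functions $F_N$ are holomorphic. By \eqref{eq:F} and \eqref{eq:gzeta}, they converge
to $F$ uniformly on $\mathcal B$. If $e^{\ii\alpha_k}$ lies in the disc of half the
radius, then for large $N$ the map
\[
\zeta\longmapsto\exp\Big(\ii\alpha_k+\frac{\log F_N(\zeta)-\log(N\log N)}N\Big)
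\]
is a contraction of a small fixed disc around $e^{\ii\alpha_k}$. Its fixed point
$\zeta_k$ solves \eqref{eq:quant} and satisfies \eqref{eq:zeta}. In particular,
$|\zeta_k|<1$.

By \eqref{eq:zeta}, the points $\zeta_k$ are distinct. The function $f$ is injective
near the compact arc, and $\Im f<0$ there by Proposition \ref{prop:sector}. So the
values $f(\zeta_k)$ are distinct and lie in the lower half-plane.

\emph{Step 3: an exact eigenvector.}
Let $\zeta=\zeta_k$. The product $bh$ has no pole at $\zeta$, because
$b(\zeta)\wt\Sigma_-(\zeta)\phi(\zeta)=\Sigma_+(\zeta)\phi(\zeta)=0$. The pole of
$b^{-1}$ lies inside $\T$. By \eqref{eq:gh}, the functions $bh$ and $b^{-1}g$ are
$O(|z-1|^{-1/2})$ near $1$, on the relevant sides of $\T$. We may thus move both
contours back to $\T$. In $L^{3/2}(\T;X)$, the system \eqref{eq:system} becomes
\[
g=-P_-(t^Nbh),\qquad h=h_0-P_+(t^{-N}b^{-1}g).
\]
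Define $\psi=\Sigma_+^{-1}g+t^N\wt\Sigma_-^{-1}h$. Then
\begin{equation}\label{eq:psi}
\psi=\Sigma_+^{-1}P_+(t^Nbh)
=t^N\wt\Sigma_-^{-1}\big(h_0+P_-(t^{-N}b^{-1}g)\big).
\end{equation}
The second expression shows that $t^{-N}\psi$ contains only negative powers of $t$. The
first shows that $\psi$ lies in the Hardy space of the disc, apart from a possible
simple pole at $\zeta$. Since $\Sigma_+^{-1}=\Sigma^{-1}\Sigma_-$, formula
\eqref{eq:Sigma} gives the residue
\[
\Big(\zeta^N-\frac{\phi^\dagger(\zeta)\Sigma_-(\zeta)g(\zeta)}{f'(\zeta)}\Big)\phi(\zeta),
\]
and this vanishes by \eqref{eq:quant}. So $\psi$ is a polynomial, which we write as
$\sum_{j=1}^N\psi_jt^{N-j}$.

Now $\Sigma\psi=\Sigma_-g+t^N\wt\Sigma_+h$. The first term contains only negative powers
of $t$. The function $\wt\Sigma_+h$ contains only non-negative powers, because
$\wt\Sigma_+(\zeta)\wt\Sigma_-(\zeta)\phi(\zeta)=0$ removes its pole. The coefficients of
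$1,t,\dots,t^{N-1}$ in $\Sigma\psi$ therefore vanish, that is,
\[
\sum_{j=1}^NS_{j-i}\psi_j=\lambda^{-1}(\w^*\psi_i)\,\q,\qquad 1\le i\le N .
\]
By \eqref{eq:block}, the vector $v_j=\zeta\lambda^{-1}\w^*\psi_j$ satisfies
$\CN v=\lambda v$.

\emph{Step 4: its entries.}
We have
\[
\psi_j=\frac1{2\pi\ii}\int_\T t^{j-N-1}\Sigma_+^{-1}g\dd t
+\frac1{2\pi\ii}\int_\T t^{j-1}\wt\Sigma_-^{-1}h\dd t .
\]
Move the first contour to $\Gamma_+$ and the second to $\Gamma_-$. The only pole crossed
is that of $h_0$, and it contributes $\zeta^{j-1}\phi(\zeta)$. The functions
$\Sigma_+^{-1}$ and $\wt\Sigma_-^{-1}$ are bounded on the new contours. Moreover,
\[
\int_{\Gamma_\pm}\omega_0\,|\mathrm dt|\le\frac{C\log N}N,\qquad
\int_{\Gamma_-}|t|^{j-1}|\mathrm dt|\le\frac Cj .
\]
Hence \eqref{eq:gh} gives $\psi_j=\zeta^{j-1}\phi(\zeta)+O(1/j)$. As
$\w^*\phi(\zeta)=\lambda$, this is \eqref{eq:vec}. It also shows that $v\ne0$ for large
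$N$, since $|\zeta|\to1$. The last assertion of the theorem holds because $\CN$ is real.
\end{proof}

\subsection{Condensation of the eigenmodes and distribution of the eigenvalues}

\begin{cor}\label{cor:main}
Let $\gamma>0$ and $N\to\infty$.
\begin{enumerate}
\item[(i)] For every $D$, the matrix $\CN$ has at least $(\alpha_*/\pi-o(1))N$ distinct
non-real eigenvalues, where $\alpha_*>0$, whose eigenvectors satisfy, uniformly,
\begin{equation}\label{eq:cond}
\max_{1\le n\le N}\bigg|\frac{\sum_{j\le n}|v_j|^2}{\sum_{j\le N}|v_j|^2}
-\big(1-N^{-2n/N}\big)\bigg|\longrightarrow0 .
\end{equation}
\item[(ii)] Suppose that $\alpha_*=\pi$, as is the case for mirror-symmetric resonators
and for small resonators of any shape. Then all but $o(N)$ of the eigenvalues
$\lambda_1,\dots,\lambda_N$ of $\CN$ are algebraically simple and non-real, and have
eigenvectors satisfying \eqref{eq:cond}. For every bounded continuous
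$\varphi:\C\to\C$,
\[
\frac1N\sum_{n=1}^N\varphi(\lambda_n)\longrightarrow
\frac1{2\pi}\int_0^{2\pi}\varphi\big(f(e^{\ii\alpha})\big)\dd\alpha .
\]
\end{enumerate}
\end{cor}

\begin{proof}
In Theorem \ref{thm:main}, we have $-\log|\zeta_k|\sim(\log N)/N$. The vector
$(\zeta_k^j)_{j\le N}$ therefore has squared norm asymptotic to $N/(2\log N)$, and it
satisfies \eqref{eq:cond}. By \eqref{eq:vec}, it differs from $v$ by $O(1)$ in $\ell^2$.
So $v$ satisfies \eqref{eq:cond} as well.

The open set $(0,\alpha_*)\setminus\mathcal Z$ has measure $\alpha_*$. It contains finite
unions of disjoint compact intervals of measure arbitrarily close to $\alpha_*$. Applying
the theorem to these intervals, and then a diagonal argument, proves (i).

If $\alpha_*=\pi$, we have found $N-o(N)$ distinct eigenvalues of an $N\times N$ matrix.
At most $o(N)$ of them can be multiple, and at most $o(N)$ eigenvalues are left over.
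Those we have found are $f(e^{\pm2\pi\ii k/N})+o(1)$, so the limit in (ii) follows from
the convergence of Riemann sums. The two classes of examples are those of Proposition
\ref{prop:simple}.
\end{proof}

\begin{rem}
Fix $\vartheta<1$. If $j\to\infty$ and $j\le\vartheta N$, then $j|\zeta_k|^j\to\infty$.
In this range, Theorem \ref{thm:main} gives $|v_j|\asymp(N\log N)^{-j/N}$. The
exponential bound of \cite{source}, with constants independent of $N$, therefore fails
for these eigenvectors. For $\gamma<0$, all the results hold with the two ends of the
chain exchanged.
\end{rem}

\section{Concluding remarks}

We have shown that the skin effect in three-dimensional chains holds for true
eigenvectors, on the scale $N/\log N$, and that long chains have non-real eigenvalues in
numbers proportional to $N$. Our results are asymptotic and give no explicit threshold in
$N$. They do not conflict with the real spectra computed in \cite{source} for $N=50$.
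Together with those computations, they point to a transition of the kind described in
\cite{WJY}.

Two questions remain open. For a general shape we describe only the proportion
$\alpha_*/\pi$ of the spectrum, and we have neither proved nor disproved that
$\alpha_*=\pi$ always holds. We also do not describe the remaining $o(N)$ eigenpairs,
which include those at the bottom of the band.

\appendix
\section{Toeplitz operators with operator-valued symbols}\label{app}

For $0\le\beta<1$, let $W^\beta$ be the Banach algebra of series $A=\sum_nA_nt^n$, with
bounded operators $A_n$ on $X$, such that $\sum_n(1+|n|)^\beta\|A_n\|<\infty$. Let
$W^\beta_\pm$ be the subalgebras supported on $\pm n\ge0$. Let $P_+$ be the projection
onto the powers $n\ge0$, let $P_-=I-P_+$, and let $T(A)=P_+A$ on the Hardy space
$H^2(X)$. A factorisation $A=A_-A_+$ or $A=A_+A_-$ is \emph{canonical} if $A_\pm$ and
$A_\pm^{-1}$ belong to $W_\pm^\beta$. The substitution $t\mapsto1/t$ exchanges the two
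orders. The following lemma belongs to the theory of Gohberg and Leiterer \cite{GL}. We
include a proof.

\begin{lemma}\label{lem:fact}
Let $A\in W^\beta$ be invertible at every point of $\T$, and let $A-I$ be compact-valued.
Then $T(A)$ is Fredholm. If $T(A)$ is invertible, then $A$ has a canonical factorisation
$A=A_-A_+$.
\end{lemma}

\begin{proof}
On the orthogonal complement of a suitable finite-dimensional subspace, the compression
of $A$ is close to $I$ in $W^\beta$. The corresponding Schur complement is a matrix
function. Wiener's lemma, applied to its determinant, gives $A^{-1}\in W^\beta$. We have
$T(A^{-1})T(A)=I-K$, where $K=P_+A^{-1}P_-A$ is compact, and similarly in the other
order. So $T(A)$ is Fredholm.

Suppose that $T(A)$ is invertible. Define an operator-valued power series $Y$ by
$Y\psi=T(A)^{-1}\psi$ for constant $\psi\in X$. Then $(I-K)Y=P_+A^{-1}$, so $Y-I$ has
compact coefficients. Splitting $A^{-1}$ into a trigonometric polynomial and a small
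remainder gives $K=K_0+K_1$. Here $K_0Y$ is a polynomial, and $K_1$ is a contraction on
both $H^2(X)$ and $W_+^\beta$. Hence
$Y=(I-K_1)^{-1}(P_+A^{-1}+K_0Y)\in W_+^\beta$, and $AY\in W_-^\beta$.

The same argument for $A^*$ gives $Z\in W_-^\beta$ with $ZA\in W_+^\beta$ and
$(ZA)(0)=I$. Thus $ZAY$ is constant and equals $Y(0)$. If $Y(0)\psi=0$, then $t^{-1}Y\psi$
lies in the kernel of $T(A)$, so $\psi=0$. As $Y(0)-I$ is compact, $Y(0)$ is invertible.
Both $Y$ and $AY$ therefore have left inverses. These are inverses, because $Y-I$ and
$AY-I$ are compact-valued. We may take $A_-=AY$ and $A_+=Y^{-1}=Y(0)^{-1}ZA$.
\end{proof}

The projections $P_\pm$ are bounded on $W^\beta$ and, by Privalov's theorem, on the
operator-valued H\"older algebra $C^{1/2}(\T)$. In either algebra, if $H$ is small, then
for $A=I-H$ the functions $Y$ and $Z$ above are given by Neumann series. So $I-H$ has
canonical factorisations in both orders, with factors $I+O(\|H\|)$ that depend
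holomorphically on $H$. Applying this to $A_-^{-1}\hat AA_+^{-1}$, for $\hat A$ close to
$A$, shows that canonical factors can locally be chosen to depend holomorphically on the
symbol.

\begin{rem}\label{rem:unique}
Let $A$ be as in Lemma \ref{lem:fact}. Suppose that $A=\hat A_-\hat A_+$, where
$\hat A_\pm$ and their inverses are holomorphic on the respective sides of $\T$ and grow
at most logarithmically at $t=1$, being bounded elsewhere. If $T(A)\psi=0$, then the
integrable function $\hat A_+\psi=\hat A_-^{-1}(A\psi)$ contains only non-negative powers
of $t$ and only negative ones, so $\psi=0$. The same applies to $A^*$, and hence $T(A)$ is
invertible. Likewise, $A_-^{-1}\hat A_-=A_+\hat A_+^{-1}$ is constant.
\end{rem}

\end{document}
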